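\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title{Information Aggregation with Generic Priors:\\ Separability Is Still Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Strategic traders in a prediction market eventually reveal the value of any \emph{separable} security. For other securities, the known failures of aggregation use knife-edge priors, and \citet{Ostrovsky} asked what happens when the prior is generic. I show that failure is robust. Take any non-separable security in a market with quadratic scoring and two signals, each observed by sufficiently many traders. With or without discounting, there is an open set of priors at which some perfect Bayesian equilibrium fails to aggregate information with probability close to one. Traders randomize in a way that steers public beliefs toward the knife edge. In Ostrovsky's own example, two traders per signal suffice, at almost every prior near his. With one trader per signal and no discounting, almost every such prior admits no Nash equilibrium at all.
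\end{abstract}

\section{Introduction}

Suppose a firm opens a market on whether a product will succeed. Its engineers know what the product can do, its sales staff know what customers want, and the two pieces of information together settle the matter. Employees take turns revising a public forecast, and each is paid according to how much her revisions improve it. They understand that a revision tells colleagues something, so they may hold back or bluff. The firm would like to know whether the forecast will nevertheless converge to the truth.

\citet{Ostrovsky} showed that it will, in every equilibrium and for every prior, if the security is \emph{separable}. This means that there is no belief under which the security's value is uncertain and yet all traders have the same expectation whatever they observe. If such a belief exists and happens to be the prior, then nobody has a reason to trade, and nothing is learned. But this converse rests on a very special prior. After a generic perturbation, traders who simply announced their expectations would learn the value almost at once \citep{GP}. One might therefore suspect that separability matters only in degenerate cases.

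Ostrovsky closes his paper by asking whether this is so. If the security is non-separable and the prior is generic, is there an equilibrium which aggregates information? Is there one which does not, with beliefs instead converging to one of the special priors? And are the answers the same in all non-separable markets? I am not aware of earlier answers to these questions in his infinite-horizon game.

My main result is that genericity is no substitute for separability. I study markets with two signals, each observed by several traders. For \emph{every} non-separable security, once there are enough traders, there is an open set of priors at which an equilibrium fails to aggregate with probability close to one. An aggregating equilibrium also exists at almost every prior. So the answer to each of the first two questions is yes.

The reason is that strategic traders can randomize. If a trader with a particular signal occasionally reveals it, then each time she does not, that signal becomes slightly less likely. The right probabilities move public beliefs, in the limit, exactly onto a belief at which no one has anything to trade on. The difficulty is to make traders willing to behave in this way, since the gains from trade vanish along the path. I show that the rare revelations generate profits which are large relative to the temptation to deviate, and that these profits can be passed from one trader to the next through the price.

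I then turn to Ostrovsky's own example. With two traders per signal, aggregation can fail at almost every prior near the one he considers. With one trader per signal and no discounting, the same priors admit no equilibrium, because bluffing is too profitable. So the answer to the third question is no.

\section{Preliminaries}\label{sec:model}

There are two signals, $u\in U$ and $v\in V$, where $U$ and $V$ are finite and disjoint. I call their elements \emph{types} and write $n=|U|+|V|$. The set of states is $\Omega\subseteq U\times V$, and every type occurs in some state. Two types are \emph{neighbors} if together they form a state, which I write as $uv$ or $vu$. A \emph{security} is a function $X:\Omega\to\mathbb{R}$. Traders share a prior $P$ with full support on $\Omega$.

There are $N=2m$ traders. The $m$ odd-numbered traders observe $u$, and the $m$ even-numbered traders observe $v$. They move in the order $1,2,\dots,N,1,2,\dots$, and I call $N$ consecutive periods beginning with trader 1 a \emph{round}. The market starts at an arbitrary price $y_0$. In period $k\geq1$ the mover publicly announces a price $y_k\in[\min X,\max X]$, for which she receives
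\[
\beta^k\left[(y_{k-1}-X)^2-(y_k-X)^2\right],\qquad \beta\in(0,1].
\]
This is the market scoring rule of \citet{Hanson} with the quadratic score. If the mover's expectation of $X$ is $E$, the expected value of the term in brackets is
\begin{equation}\label{eq:flow}
(y_{k-1}-E)^2-(y_k-E)^2 .
\end{equation}
I call $(y_{k-1}-E)^2$ her \emph{myopic gain} and $(y_k-E)^2$ the \emph{cost} of her announcement. She is \emph{truthful} if $y_k=E$.

A trader's payoff, given her type, is the limit inferior of the expected partial sums of her receipts. In a \emph{Nash equilibrium}, each type of each trader maximizes this payoff. A \emph{perfect Bayesian equilibrium} also specifies beliefs and requires optimality after every history. Beliefs follow Bayes' rule whenever it applies, and an announcement is treated as evidence only about the signal of the trader who made it. Information is \emph{aggregated} if $y_k\to X$ in probability.

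\begin{defn}
A distribution $\mu$ on $\Omega$ is a \emph{non-separable belief} if there is a number $\lambda$ such that $\mu(X\neq\lambda)>0$ and $\E_\mu[X\mid c]=\lambda$ for every type $c$ with positive probability. The security is \emph{separable} if there is no such distribution.
\end{defn}

\noindent Separability does not depend on $m$. \citet[Theorem 1]{Ostrovsky} shows that if $X$ is separable, then information is aggregated in every Nash equilibrium, for every prior and every $\beta\in(0,1]$.

\begin{example}\label{ex:xor}
Ostrovsky's example of a non-separable security has signals $a,b\in\{-1,1\}$ and $X=ab$. Every full-support prior can be written uniquely as
\[
P_{\theta,s,t}(a,b)\;\propto\;\exp(\theta ab+sa+tb),
\]
and he considers the uniform prior $P_{0,0,0}$. The traders' expectations are
\[
\E[X\mid a]=\tanh(\theta+at),\qquad \E[X\mid b]=\tanh(\theta+bs).
\]
So $P_{\theta,s,t}$ is a non-separable belief exactly when $s=t=0$. If $t\neq0$, a truthful announcement by trader 1 reveals $a$, and trader 2 then knows $X$.

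Under any strategies, announcements by odd traders change only the parameter $s$ of the public belief, and announcements by even traders change only $t$. These are exactly the two parameters which must vanish for trade to stop.
\end{example}

\subsection{Discussion}

The model is a special case of Ostrovsky's, which allows any number of distinct signals and any strictly proper scoring rule. The convention for infinite sums matters only when $\beta=1$. In all the equilibria I construct, expected receipts are absolutely summable.

Giving the same signal to several traders might be expected to help aggregation. A trader who hesitates risks losing her profit to someone who knows what she knows. My results show that this competition does not guarantee aggregation. In fact the construction relies on it, since it also removes the profit from bluffing.

\section{Failure of Aggregation if $m\geq n$}\label{sec:main}

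\begin{theorem}\label{thm:main}
Suppose $X$ is non-separable, $m\geq n$ and $\beta\in(0,1]$. For every $\eta>0$ there is a nonempty open set of priors, each of which admits a perfect Bayesian equilibrium with the following property. With probability at least $1-\eta$, the public belief converges to a non-separable belief and the price converges to a number which is not a possible value of $X$.
\end{theorem}

Together with Ostrovsky's theorem, this gives a characterization. When $m\geq n$, the priors at which every perfect Bayesian equilibrium aggregates information are dense if and only if $X$ is separable.

The equilibrium prescribes a deterministic sequence of \emph{pooling prices}. Play is \emph{quiet} as long as every announcement has equaled the pooling price. After any other announcement play becomes \emph{open}, and everyone is truthful forever. Open play settles on an agreed price in less than one round. A trader who ends quiet play therefore collects at most her myopic gain, whether or not she misleads the others.

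Quiet play has to move beliefs toward a non-separable belief. Any non-separable security has a cycle of neighboring types $c_1,c_2,\dots,c_\ell$ along which $X$ lies alternately above and below some number $\lambda$. For priors concentrated near this cycle, consider the square matrix
\begin{equation}\label{eq:matrix}
\big(P(uv)\,(X(uv)-\lambda')\big)_{u,v\text{ on the cycle}},
\end{equation}
with zero entries for pairs that are not states. At a suitable $\lambda'$ it has positive left and right null vectors. Reweighting the types by these vectors turns the prior into a non-separable belief. Each type on the cycle thus has some excess probability to shed. It does so by occasionally \emph{conceding}, that is, by announcing its expectation instead of the pooling price.

A type that concedes must be indifferent, while the other types of the same trader must prefer to pool. I arrange this by letting a type concede only when its expectation is the highest or the lowest on its side of the market, and placing the pooling price at the opposite end. Which types are extreme depends on the excesses on the other side. If excesses fall off quickly along the cycle, then $c_1$ is extreme because of the excess of $c_2$. Once $c_1$ has shed most of its excess, $c_2$ is extreme because of $c_3$, and so on around the cycle.

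It remains to pay for pooling. When excesses are of order $e$, a concession has probability of order $e$ and gives the next mover a profit of order one. The cost of pooling is only of order $e^2$. The traders who move just after possible concessions are therefore glad to continue, and will even leave the price slightly wrong in order to do so. That error rewards the next trader, who leaves a smaller error for the one after her.

\subsection{Is There Also an Equilibrium Which Aggregates?}

There is, and it is the simplest candidate.

\begin{prop}\label{prop:truth}
Suppose $m\geq n$ and $\beta\in(0,1]$. For every security and prior, there is a perfect Bayesian equilibrium in which all announcements are truthful. For almost every prior, it has $y_k=X$ for all $k\geq2$.
\end{prop}

At almost every prior in the open set of Theorem \ref{thm:main}, then, one equilibrium reveals the value in two periods and another almost never reveals it.

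\subsection{Reducing the Number of Traders}

Theorem \ref{thm:main} uses many traders and a particular open set of priors. In Example \ref{ex:xor}, four traders are enough, and any small generic perturbation will do.

\begin{prop}\label{prop:four}
Consider Example \ref{ex:xor} with $m=2$. For every $\beta\in(0,1]$ there is $\kappa>0$ such that, if $st\neq0$ and $|\theta|+|s|+|t|<\kappa$, the prior $P_{\theta,s,t}$ admits two perfect Bayesian equilibria. In the first, information is aggregated. In the second, with probability at least $e^{-2|s|-2|t|}$, the public belief converges to $P_{\theta,0,0}$ and the price converges to $\tanh\theta$.
\end{prop}

\section{The $m=1$ case}\label{sec:two}

With one trader per signal, nobody is in a position to correct a bluff before its author does. This changes the conclusion entirely.

\begin{theorem}\label{thm:none}
Consider Example \ref{ex:xor} with $m=1$ and $\beta=1$. If $|\theta|+|s|+|t|\leq 1/5$ and $(s,t)\neq(0,0)$, then the game with prior $P_{\theta,s,t}$ has no Nash equilibrium.
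\end{theorem}

The proof considers a trader who acts on an invented signal for a long time, and then trades once on her real one. By then she has learned whatever her opponent was going to reveal. Along the way she may have made bad trades, and there is no obvious bound on these losses. But if the two traders' incentive constraints are added with the right weights, the losses telescope. What remains says that the traders' payoffs must sum to about twice the value of the information revealed in equilibrium. The market pays for that information only once, so very little can be revealed. On the other hand, trade cannot die out unless beliefs reach $s=t=0$ or the state is learned, and this requires more revelation than the first bound allows.

\section{Comparison to Non-Strategic Announcements}

The generic aggregation result of \citet{GP} rests on the fact that a truthful announcement can only delete types. It leaves the relative probabilities of the remaining states unchanged. From a given prior, only finitely many public beliefs can then be reached, and generically none of them is non-separable.

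A randomized announcement multiplies the probability of each type by a factor which can vary continuously. On a cycle of $\ell$ types, agreement imposes $\ell-2$ equations on the belief, and reweighting supplies $\ell-2$ free parameters. So the priors from which a non-separable belief can be reached have nonempty interior, even though non-separable beliefs themselves do not. This count says nothing about incentives. The same reweightings are available in Proposition \ref{prop:four} and in Theorem \ref{thm:none}, and only in the first can they be carried out in equilibrium.

\section{Related Literature}

\subsection{Separability}
The problem originates with \citet{Aumann} and \citet{GP}. \citet{DS98,DS99} introduced the condition underlying separability in the study of competitive equilibria, and \citet{Feigenbaum} asked which securities non-strategic traders price correctly for every prior. The closest work is \citet{Ostrovsky}, whose model and example I use. The first step in the proof of Theorem \ref{thm:none}, that myopic gains must vanish in equilibrium, also follows his reasoning. \citet{IJM} study aggregation with risk-averse traders, and \citet{GIK} show that separability is not sufficient under ambiguity aversion. Here preferences are standard, and the issue is whether separability is necessary.

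\subsection{Bluffing and Competition}
\citet{DimitrovSami} and \citet{Chen} show that traders may bluff in market scoring rules. \citet{Gao} and \citet{ChenWaggoner} relate delay to complementarity between signals. These papers concern mainly how and when information is revealed. \citet{HS} show, in a different trading model, that competition among identically informed traders speeds up revelation. Proposition \ref{prop:truth} is in that spirit.

\subsection{Concession and Costly Signals}
Quiet play resembles a war of attrition, in which the absence of a concession gradually shifts beliefs \citep{KW,AbreuGul}. Inaccurate prices serve as burned money \citep{ASB}, except that here the money goes to the next trader. That each speaker moves one coordinate of the public belief is the structure studied by \citet{AH}. My off-path beliefs are lexicographic, as in \citet{BBD}.

\section{Conclusion}

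A market designer cannot dismiss non-separability on the ground that the problematic priors are unlikely. Strategic traders can arrive at those beliefs from an open set of priors, even when many of them compete on the same information.

Several questions remain. I have treated only the quadratic score and only markets with two distinct signals. I have not determined what happens in Example \ref{ex:xor} when $m=1$ and $\beta<1$, nor in the model with noise traders which Ostrovsky also studies. Finally, Theorem \ref{thm:main} concerns some equilibrium. It would be interesting to find a market and an open set of priors for which equilibria exist and none of them aggregates information.

\begin{thebibliography}{99}
\bibitem[Abreu and Gul(2000)]{AbreuGul} Abreu, D. and F. Gul (2000): ``Bargaining and Reputation,'' \emph{Econometrica}, 68, 85--117.
\bibitem[Aumann(1976)]{Aumann} Aumann, R. J. (1976): ``Agreeing to Disagree,'' \emph{Annals of Statistics}, 4, 1236--1239.
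\bibitem[Aumann and Hart(1986)]{AH} Aumann, R. J. and S. Hart (1986): ``Bi-Convexity and Bi-Martingales,'' \emph{Israel Journal of Mathematics}, 54, 159--180.
\bibitem[Austen-Smith and Banks(2000)]{ASB} Austen-Smith, D. and J. S. Banks (2000): ``Cheap Talk and Burned Money,'' \emph{Journal of Economic Theory}, 91, 1--16.
\bibitem[Blume et~al.(1991)]{BBD} Blume, L., A. Brandenburger, and E. Dekel (1991): ``Lexicographic Probabilities and Equilibrium Refinements,'' \emph{Econometrica}, 59, 81--98.
\bibitem[Chen et~al.(2010)]{Chen} Chen, Y., S. Dimitrov, R. Sami, D. M. Reeves, D. M. Pennock, R. D. Hanson, L. Fortnow, and R. Gonen (2010): ``Gaming Prediction Markets: Equilibrium Strategies with a Market Maker,'' \emph{Algorithmica}, 58, 930--969.
\bibitem[Chen and Waggoner(2016)]{ChenWaggoner} Chen, Y. and B. Waggoner (2016): ``Informational Substitutes,'' \emph{IEEE Symposium on Foundations of Computer Science}.
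\bibitem[DeMarzo and Skiadas(1998)]{DS98} DeMarzo, P. and C. Skiadas (1998): ``Aggregation, Determinacy, and Informational Efficiency for a Class of Economies with Asymmetric Information,'' \emph{Journal of Economic Theory}, 80, 123--152.
\bibitem[DeMarzo and Skiadas(1999)]{DS99} DeMarzo, P. and C. Skiadas (1999): ``On the Uniqueness of Fully Informative Rational Expectations Equilibria,'' \emph{Economic Theory}, 13, 1--24.
\bibitem[Dimitrov and Sami(2008)]{DimitrovSami} Dimitrov, S. and R. Sami (2008): ``Non-Myopic Strategies in Prediction Markets,'' \emph{ACM Conference on Electronic Commerce}.
\bibitem[Feigenbaum et~al.(2005)]{Feigenbaum} Feigenbaum, J., L. Fortnow, D. M. Pennock, and R. Sami (2005): ``Computation in a Distributed Information Market,'' \emph{Theoretical Computer Science}, 343, 114--132.
\bibitem[Galanis et~al.(2024)]{GIK} Galanis, S., C. A. Ioannou, and S. Kotronis (2024): ``Information Aggregation under Ambiguity: Theory and Experimental Evidence,'' \emph{Review of Economic Studies}, 91, 3423--3467.
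\bibitem[Gao et~al.(2013)]{Gao} Gao, X. A., J. Zhang, and Y. Chen (2013): ``What You Jointly Know Determines How You Act: Strategic Interactions in Prediction Markets,'' \emph{ACM Conference on Electronic Commerce}.
\bibitem[Geanakoplos and Polemarchakis(1982)]{GP} Geanakoplos, J. D. and H. M. Polemarchakis (1982): ``We Can't Disagree Forever,'' \emph{Journal of Economic Theory}, 28, 192--200.
\bibitem[Hanson(2003)]{Hanson} Hanson, R. (2003): ``Combinatorial Information Market Design,'' \emph{Information Systems Frontiers}, 5, 107--119.
\bibitem[Holden and Subrahmanyam(1992)]{HS} Holden, C. W. and A. Subrahmanyam (1992): ``Long-Lived Private Information and Imperfect Competition,'' \emph{Journal of Finance}, 47, 247--270.
\bibitem[Iyer et~al.(2014)]{IJM} Iyer, K., R. Johari, and C. C. Moallemi (2014): ``Information Aggregation and Allocative Efficiency in Smooth Markets,'' \emph{Management Science}, 60, 2509--2524.
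\bibitem[Kreps and Wilson(1982)]{KW} Kreps, D. M. and R. Wilson (1982): ``Reputation and Imperfect Information,'' \emph{Journal of Economic Theory}, 27, 253--279.
\bibitem[Ostrovsky(2012)]{Ostrovsky} Ostrovsky, M. (2012): ``Information Aggregation in Dynamic Markets with Strategic Traders,'' \emph{Econometrica}, 80, 2595--2647.
\end{thebibliography}

\appendix

\section{Proofs of the Main Results}

\subsection{Beliefs and Open Play}\label{app:open}

All of the equilibria use the following beliefs. Each type $c$ carries a weight $q(c)$, initially $1$, and a penalty $f(c)$, initially $0$. When $y$ is announced in period $k$, the types on the mover's side are updated. If type $c$ was prescribed to announce $y$ with probability $p>0$, then $q(c)$ is multiplied by $p$. Otherwise $c$ is \emph{penalized}, and $2^k$ is added to $f(c)$. A trader of type $c$ assigns positive probability only to those of her neighbors $c'$ which have the smallest penalty, in proportion to $P(cc')q(c')$.

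If an announcement from the other side has positive probability under her belief, this update is Bayes' rule. Announcements from her own side leave her belief unchanged. A new penalty exceeds the sum of all earlier ones.

\begin{lemma}\label{lem:open}
Fix any state and any history after which play is open. If all announcements from period $k_0$ on are truthful, then all announcements from period $k_0+2n-4$ on are equal.
\end{lemma}

\begin{proof}
Call a type \emph{live} if it has not been penalized in period $k_0$ or later. Live types keep their weights and penalties, and have smaller penalties than all other types. Let $H$ be the set of states whose two types are both live, and say that a type is \emph{in} $H$ if it occurs in such a state. The true state always belongs to $H$. A type in $H$ has a live neighbor, so its belief is supported on $H$ and changes only when $H$ does.

The set $H$ changes only when a type in $H$ is penalized, which can happen in at most $n-2$ periods. So among the first $n-1$ disjoint pairs of consecutive periods, there is one in which $H$ does not change. Then all $U$-types in $H$ have the same expectation $y$, and all $V$-types in $H$ have the same expectation $y'$. It follows that $H$ never changes again.

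Let $H_0$ be the set of states in $H$ which minimize $f(u)+f(v)$. For a type occurring in $H_0$, the support of its belief is exactly the set of states of $H_0$ in which it occurs. Its belief is therefore a conditional of the distribution on $H_0$ proportional to $P(uv)q(u)q(v)$. Both $y$ and $y'$ equal the mean of $X$ under that distribution.
\end{proof}

Suppose $m\geq n$, so that $N\geq2n$. The lemma has the following consequence.
\begin{quote}
$(*)$ Suppose a trader moves in period $k$, the others follow their strategies, and play is open from period $k+3$ at the latest. Then her myopic gain in period $k+N$ is zero.
\end{quote}
This applies again to each of her later moves, whatever she announces. By \eqref{eq:flow}, each later move has nonpositive expected payoff, and being truthful gives zero. Hence truthfulness is optimal in open play. Likewise, the best payoff available to a trader who ends quiet play is her myopic gain.

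\begin{proof}[Proof of Proposition \ref{prop:truth}]
Let play be open from the start. By $(*)$ this is an equilibrium. For distinct $u,u'\in U$, the equation $\E_P[X\mid u]=\E_P[X\mid u']$ holds only on a null set of priors, unless $X$ is constant on the states containing $u$ or $u'$. So for almost every prior, $y_1$ either identifies $u$ or is known to equal $X$. In both cases $y_2=X$, and every later expectation equals $X$.
\end{proof}

In quiet play, a trader faces a stopping problem. Let $J_r$ be her payoff if she pools before round $r$ and is truthful from round $r$ on, or as soon as play is open. By \eqref{eq:flow} and $(*)$,
\begin{equation}\label{eq:step}
J_{r+1}-J_r=\beta^k\,\Prob[\text{play is quiet at her move in round }r]\cdot\big(\beta^N G_r-C_r\big).
\end{equation}
Here $k$ is the period of that move, $C_r$ is the cost of pooling at it, and $G_r$ is her expected myopic gain at her next move if she pools. In the constructions below, the costs, the gains and the concession probabilities are all summable. So $J_r$ converges to the payoff from pooling for as long as play is quiet, and no strategy gives more than $\sup_rJ_r$.

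\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Step 1: A cycle.} Take a non-separable belief $\mu$ with common expectation $\lambda$. View each state with $\mu(uv)>0$ as an arrow from $u$ to $v$ if $X(uv)>\lambda$, and from $v$ to $u$ if $X(uv)<\lambda$. There is at least one arrow. A type with an incoming arrow also has an outgoing one, since its expectation is $\lambda$. So there is a directed cycle of distinct types $c_1,\dots,c_\ell$, with $\ell\geq4$ even and $c_1\in U$. I read the subscripts of $c$ modulo $\ell$. Put $\sigma_j=(-1)^{j+1}$, so that
\[
\sigma_j\big(X(c_jc_{j+1})-\lambda\big)>0 .
\]
Move $\lambda$ slightly, preserving these inequalities, so that it is not a value of $X$. Let $\mu^\circ$ be the distribution on the $\ell$ states $c_jc_{j+1}$ which is proportional to $1/|X-\lambda|$. Under $\mu^\circ$, every type on the cycle has expectation $\lambda$.

\paragraph{Step 2: The priors.} The construction uses small numbers $\rho$ and $\varepsilon$. Define $\mu^\varepsilon$ by multiplying the probability of each state under $\mu^\circ$ by $\exp(\varepsilon\rho^j)$ for each of its two types $c_j$, $1\leq j\leq\ell$, and normalizing. I will choose $\rho$ first, then $\varepsilon$, and then a neighborhood of $\mu^\varepsilon$.

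At $P=\mu^\varepsilon$ and $\lambda'=\lambda$, the matrix \eqref{eq:matrix} has left and right null vectors $\xi$ and $\zeta$ with entries $\exp(-\varepsilon\rho^j)$. Its null spaces are one-dimensional, since each row or column ties together two consecutive entries around the cycle. Its adjugate is therefore a nonzero multiple of $\zeta\xi^T$. So the derivative of its determinant in $\lambda'$ is a nonzero multiple of $\sum\xi_u\mu^\varepsilon(uv)\zeta_v>0$. By the implicit function theorem, for each $P$ near $\mu^\varepsilon$ there is $\lambda'$ near $\lambda$ at which \eqref{eq:matrix} is singular, with null vectors near $\xi$ and $\zeta$.

Write the entries of these null vectors as $e^{-w_1},\dots,e^{-w_\ell}$. On the states whose two types are both on the cycle, define
\[
\nu(c_ic_j)\;\propto\;P(c_ic_j)\,e^{-w_i-w_j}.
\]
Under $\nu$, every type on the cycle has expectation $\lambda'$, and $\nu\to\mu^\circ$ as $P\to\mu^\varepsilon$. Set $w_j=\varepsilon\rho^j$ for $j>\ell$. For $P$ close enough to $\mu^\varepsilon$, we have $\tfrac12\varepsilon\rho^j\leq w_j\leq2\varepsilon\rho^j$ for all $j\geq1$, and $\lambda'$ is not a value of $X$.

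I impose one more condition. Since $\lambda$ is not a value of $X$, there are a full-support $Q$ and $d>0$ such that $|\E_Q[X\mid A]-\lambda|>d$ for every nonempty $A\subseteq\Omega$. Require that $|\E_P[X\mid A]-\lambda|>d$ for every nonempty $A$ disjoint from the support of $\mu^\circ$. This condition is open, and it holds for $(1-\delta)\mu^\varepsilon+\delta Q$ for every $\delta\in(0,1)$. So the priors which satisfy it and lie near $\mu^\varepsilon$ form a nonempty open set.

\paragraph{Step 3: Quiet play.} Types off the cycle are always truthful. Types on the cycle pool, with the following exception. Call the move of trader 1 in round $r$ \emph{stage} $2r-1$, and the move of trader 4 in round $r$ \emph{stage} $2r$. At stage $j$, type $c_j$ concedes with probability
\[
h_j=1-\exp(w_{j+\ell}-w_j).
\]

The pooling prices defined below, and the prices announced in concessions, are all within $O(\varepsilon)$ of $\lambda'$. In quiet play all weights $q$ are within $O(\varepsilon)$ of $1$, so the expectation of a type off the cycle is at least $d/2$ from $\lambda$. For small $\varepsilon$, such a type therefore neither pools nor imitates a concession. Its strategy is optimal. If it pools instead, the trader who moves two periods later has the same type and ends quiet play, so $(*)$ applies.

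After a concession, the next mover knows the state, and the price is $X$ from then on. Thus only trader 2 or trader 5 profits from another trader's concession.

Just before stage $j\geq2$, the public belief is $\nu$ reweighted by $e^{w_i}$ on type $c_i$, for $i=j,\dots,j+\ell-1$. Let $E_j(c)$ be the expectation at that point of a cycle type $c$ on the mover's side. Then
\[
E_j(c)-\lambda'=\frac{\sum_i\nu(c_i\mid c)\,(X(cc_i)-\lambda')\,(e^{w_i}-1)}{\sum_i\nu(c_i\mid c)\,e^{w_i}},
\]
where the sums run over those $i\in\{j+1,j+3,\dots,j+\ell-1\}$ for which $c_i$ is a neighbor of $c$. Since $w_i\leq4\rho^2w_{j+1}$ for $i\geq j+3$, the ratio $(E_j(c)-\lambda')/w_{j+1}$ can be made arbitrarily close, uniformly in $j$, to
\[
\mu^\circ(c_{j+1}\mid c)\,\big(X(cc_{j+1})-\lambda\big).
\]
This number has sign $\sigma_j$ for $c=c_j$, has sign $-\sigma_j$ for $c=c_{j+2}$, and is zero otherwise. So there are constants $0<\gamma\leq\Gamma$, depending only on $X$ and $\mu^\circ$, such that
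\begin{equation}\label{eq:extreme}
|E_j(c)-\lambda'|\leq\Gamma w_{j+1}\ \text{ for all }c,\qquad
\sigma_j\big(E_j(c_j)-E_j(c)\big)\geq\gamma w_{j+1}\ \text{ for }c\neq c_j.
\end{equation}
At stage 1 the mover has not yet ruled out types off the cycle. Their probability tends to zero as $P\to\mu^\varepsilon$, so \eqref{eq:extreme} holds for $j=1$ too.

\paragraph{Step 4: Traders 1 and 4.} Let $K=4\Gamma\beta^{-N/2}$. In round $r$, the pooling price of trader 3 is $\lambda'+Kw_{2r-1}$, and that of trader $N$ is $\lambda'+Kw_{2r}$. Thus the mover at stage $j$ faces the price $\lambda'+Kw_{j+1}$ at her next move, if play is still quiet. Let $p_j(c)$ be the probability of this event, given that she has type $c$ and pools. It is uniformly close to one. If another trader ends quiet play first, she earns nothing further. This was noted above for concessions, and it follows from $(*)$ when a type off the cycle ends quiet play in period 2.

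I look for pooling prices $z_j$ at the stages, and numbers $S_j(c)\in[0,2K^2w_{j+1}^2]$, such that
\begin{align}
R_j(c)&:=\beta^Np_j(c)\Big[\big(\lambda'+Kw_{j+1}-E_{j+2}(c)\big)^2+S_{j+2}(c)\Big],\notag\\
z_j&=E_j(c_j)-\sigma_j\sqrt{R_j(c_j)},\label{eq:system}\\
S_j(c)&=R_j(c)-\big(z_j-E_j(c)\big)^2.\notag
\end{align}
Suppose $S_{j+2}$ lies in its range, and write $w=w_{j+1}$. Then $|E_{j+2}(c)-\lambda'|\leq4\Gamma\rho^2w$ and $S_{j+2}(c)\leq32K^2\rho^4w^2$. So if $\rho$ is small and $p_j(c)$ is close enough to one,
\[
\Big|\sqrt{R_j(c)}-4\Gamma w\Big|\leq\gamma w/2\qquad\text{for every }c.
\]
By construction $S_j(c_j)=0$. For $c\neq c_j$, \eqref{eq:extreme} gives
\[
0\leq\sqrt{R_j(c_j)}-\sigma_j\big(E_j(c_j)-E_j(c)\big)\leq4\Gamma w-\gamma w/2\leq\sqrt{R_j(c)}.
\]
The second expression in this chain is $|z_j-E_j(c)|$. Hence
\[
0\leq S_j(c)\leq R_j(c)\leq(4.5\,\Gamma w)^2\leq2K^2w^2 .
\]
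So \eqref{eq:system} maps the range of $S_{j+2}$ continuously into the range of $S_j$. Any finite number of these equations can be solved backward, and by compactness all of them can be solved at once. The price $z_j$ differs from the concession price $E_j(c_j)$, since $R_j(c_j)>0$.

At stage $j$, the last factor in \eqref{eq:step} equals $S_j(c)-\beta^Np_j(c)S_{j+2}(c)$. Summing over later stages, pooling forever is better than stopping at stage $j$ by a positive multiple of $S_j(c)$. So pooling forever is optimal for every cycle type, and stopping at stage $j$ is also optimal for $c_j$. The prescribed randomization is therefore optimal.

\paragraph{Step 5: The other traders.} Now fix $\rho$, and let $e_r=\varepsilon\rho^{2r-1}$. Constants in this step may depend on $\rho$, $\beta$ and $N$, but not on $\varepsilon$ or $r$. Throughout round $r$, the expectation of a mover whose type is on the cycle is within $\Gamma'e_r$ of $\lambda'$, for some constant $\Gamma'$. The pooling prices of traders 3 and $N$ are within $2Ke_r$ of $\lambda'$, so set $L_3=L_N=2K$. For $i\in\{3,6,7,\dots,N\}$, working downward from $N$, choose $L_{i-1}$ so that
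\[
\tfrac12\beta^{N/2}\rho^2\,(L_{i-1}-\Gamma')\geq L_i+\Gamma'.
\]
For $i\in\{2,5,6,\dots,N-1\}$, the pooling price of trader $i$ in round $r$ is $\lambda'+L_ie_r$. For small $\varepsilon$, all pooling prices lie in $[\min X,\max X]$.

Consider a trader $i\in\{3,6,7,\dots,N\}$. Her cost of pooling in round $r$ is at most $(L_i+\Gamma')^2e_r^2$. With probability at least $1/4$, play is still quiet at her next move, and her myopic gain is then at least $(L_{i-1}-\Gamma')^2\rho^4e_r^2$. By \eqref{eq:step}, $J_{r+1}\geq J_r$, so pooling is optimal.

Finally, consider trader 2 or trader 5, with a type on the cycle, in round $r$. At one of her next $\ell/2$ moves, the preceding period is a stage $j$ at which $c_j$ is adjacent to her type on the cycle. Given her type, the other signal is $c_j$ with probability bounded away from zero. So, for some constant $\gamma'>0$, she sees a concession at that stage with probability at least $\gamma'e_r$. Her myopic gain is then close to $(X-\lambda)^2$, which is bounded away from zero. Her pooling costs until then total $O(e_r^2)$. For small $\varepsilon$, \eqref{eq:step} shows that for every $r$ there is $r'>r$ with $J_{r'}\geq J_r$. So pooling is optimal for her too.

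\paragraph{Step 6: The outcome.} For $j\leq\ell$, the probability that type $c_j$ pools at all of its stages is
\[
\prod_{i\geq0}(1-h_{j+i\ell})=e^{-w_j}.
\]
So play stays quiet forever with probability at least $e^{-4\varepsilon}$ times the prior probability that both types are on the cycle. This exceeds $1-\eta$ when $\varepsilon$ is small and $P$ is near $\mu^\varepsilon$. On that event the public belief converges to $\nu$ and the price converges to $\lambda'$. \qed

\subsection{Proof of Theorem \ref{thm:none}}

Write $\lambda=\tanh\theta$ and $g=|s|+|t|>0$, and suppose an equilibrium exists. Changing $y_0$ adds to trader 1's payoff a term which no strategy affects, so I may take $y_0=\lambda$. Every type has a nonnegative payoff, since it can always repeat the standing price. Let $V_i$ be the average of trader $i$'s payoffs over her types under the prior. Let $\F_k$ be the information in the prices through period $k$, and let $D_k=\E(y_k-X)^2$. The two traders' expected receipts through period $k$ sum to $D_0-D_k$. Hence
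\begin{equation}\label{eq:total}
V_1+V_2\leq D_0-\limsup_kD_k .
\end{equation}

\paragraph{Step 1: Limit beliefs.} Let $k$ be even. Either trader can follow her strategy through period $k$, be truthful at her next move, and repeat the standing price thereafter. Therefore
\[
V_1+V_2\geq D_0-D_k+\E\big(y_k-\E[X\mid a,\F_k]\big)^2+\E\big(y_{k+1}-\E[X\mid b,\F_{k+1}]\big)^2 .
\]
By \eqref{eq:total}, the last two terms tend to zero. By martingale convergence, $\E[X\mid a,\F_\infty]$ and $\E[X\mid b,\F_\infty]$ are then $\F_\infty$-measurable.

The likelihood of a history is a function of $a$ times a function of $b$. So each public belief, and hence the limit belief, has the form $P_{\theta,s',t'}$ with $s',t'\in[-\infty,\infty]$. Consider the limit belief. If $s'$ is finite, both values of $a$ have positive probability and must give the same expectation, so $t'=0$. Likewise, if $t'$ is finite then $s'=0$. Thus the limit belief is almost surely either $P_{\theta,0,0}$ or a point mass.

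Let $\mathcal{R}$ be the set of price paths on which it is a point mass, and let $\pi=\Prob[\mathcal{R}]$. The prior is the mean of the limit beliefs, so $P_{\theta,s,t}\geq(1-\pi)P_{\theta,0,0}$. Also $P_{\theta,s,t}/P_{\theta,0,0}=e^{sa+tb}/Z$, where $Z\geq1$ by Jensen's inequality. Evaluating at a state with $sa+tb=-g$ gives
\begin{equation}\label{eq:lower}
\pi\geq1-e^{-g}\geq g/2 .
\end{equation}

\paragraph{Step 2: What the market pays.} Let $\tau=\tanh s\,\tanh t$, so that $|\tau|\leq g^2/4$. A direct computation gives $\E X=(\lambda+\tau)/(1+\lambda\tau)$. Since $|\lambda|\leq1/5$ and $g\leq 1/5$,
\[
D_0=(1-\lambda^2)\Big(1-\frac{2\lambda\tau}{1+\lambda\tau}\Big)\leq(1-\lambda^2)(1+g^2/9).
\]
Moreover $D_k\geq\E\operatorname{Var}(X\mid\F_\infty)=(1-\pi)(1-\lambda^2)$. By \eqref{eq:total},
\begin{equation}\label{eq:pay}
V_1+V_2\leq(1-\lambda^2)(\pi+g^2/9).
\end{equation}

\paragraph{Step 3: What bluffing guarantees.} Let $\Prob^\circ$ and $\E^\circ$ refer to the price path generated by the equilibrium strategies when the signals are drawn from $P_{0,s,t}$, under which they are independent. Let $W_1$ be the average of trader 1's payoffs when her types are weighted according to $P_{\theta,0,t}$. Let $W_2$ be the corresponding average for trader 2 under $P_{\theta,s,0}$.

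Fix an even $k$, and consider the following deviation by trader 1. She draws an independent $a'$ with probabilities proportional to $e^{sa'}$, and acts as type $a'$ through period $k$. She is truthful in period $k+1$, and repeats the standing price thereafter.

The distribution of $b$ given $a$ is the same under $P_{\theta,0,t}$ as under the prior. So the weighted average of her payoffs from this deviation can be computed by drawing $(a,b)$ from $P_{\theta,0,t}$. Under that distribution, $X$ is independent of $b$ and has mean $\lambda$, and $b$ has probabilities proportional to $e^{tb}$. While she acts as $a'$, the price path therefore has law $\Prob^\circ$ and is independent of $X$. Let $A_k$ be her expectation of $X$ given $a$ and $\F_k$ in this experiment. It has mean $\lambda$ given $\F_k$, so
\[
W_1\geq\sum_{j\leq k,\ j\text{ odd}}\E^\circ\big[(y_{j-1}-\lambda)^2-(y_j-\lambda)^2\big]+\E^\circ(y_k-\lambda)^2+\operatorname{Var}(A_k).
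\]
Trader 2 has the symmetric deviation, in which she is truthful in period $k+2$. Let $B_{k+1}$ be her expectation at that point. Dropping a nonnegative term,
\[
W_2\geq\sum_{j\leq k,\ j\text{ even}}\E^\circ\big[(y_{j-1}-\lambda)^2-(y_j-\lambda)^2\big]+\operatorname{Var}(B_{k+1}).
\]
The sums telescope and $y_0=\lambda$, so $W_1+W_2\geq\operatorname{Var}(A_k)+\operatorname{Var}(B_{k+1})$.

Now let $k\to\infty$. On $\mathcal{R}$ the price path determines $b$, so $A_k\to X$ there. Since $X$ is independent of the path, $\lim_k\operatorname{Var}(A_k)\geq(1-\lambda^2)\Prob^\circ[\mathcal{R}]$. The same holds for trader 2. Hence
\[
W_1+W_2\geq2(1-\lambda^2)\,\Prob^\circ[\mathcal{R}].
\]

\paragraph{Step 4: The contradiction.} State by state, $P_{\theta,0,t}$ and $P_{\theta,s,0}$ are at most $e^{2g}P_{\theta,s,t}$. Since all payoffs are nonnegative, $W_1+W_2\leq e^{2g}(V_1+V_2)$. Similarly $\Prob^\circ[\mathcal{R}]\geq e^{-2|\theta|}\pi$. Combining these with \eqref{eq:pay},
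\[
\pi+g^2/9\geq2e^{-2(|\theta|+g)}\pi\geq2e^{-2/5}\pi\geq\tfrac43\pi .
\]
So $\pi\leq g^2/3$. This contradicts \eqref{eq:lower}, because $0<g\leq1/5$. \qed

\section{The Four-Trader Market}

\begin{proof}[Proof of Proposition \ref{prop:four}]
I use the beliefs of Appendix \ref{app:open}. Changing the sign of a signal, and with it the sign of $X$ and of all prices, I may assume $s,t>0$. In quiet play the corresponding parameters of the public belief will stay positive.

\emph{Open play.} At any open history, the two types of the mover have different expectations. If the other side's types have different penalties, these expectations are $1$ and $-1$. If the penalties are equal, those types were penalized in the same periods, so their weights are those left by quiet play and the relevant parameter is nonzero. Thus one truthful announcement gives the mover's true type the smaller penalty, and from the next period on the price is $X$. So a trader who moves in open play, or who ends quiet play, has zero myopic gain at her next move. This is all that is needed for \eqref{eq:step}. It also shows that open play from the start is an equilibrium which aggregates information.

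\emph{Quiet play.} Suppose first that $\varrho=t/s\leq1$. Let $\lambda=\tanh\theta$, $K=100\beta^{-16}$ and $L=6\beta^{-4}$. Put $s_1=s$, $s_{r+1}=s_r/(1+Ks_r)$ and $t_r=\varrho s_r$. In round $r$, trader 1 concedes with probability $h_r=1-e^{-2(s_r-s_{r+1})}$ if $a=1$. Trader 2 concedes with probability $1-e^{-2(t_r-t_{r+1})}$ if $b=1$. Otherwise everyone pools. The public belief at the start of round $r$ is then $P_{\theta,s_r,t_r}$. Write
\[
A_r(a)=\tanh(\theta+at_r),\qquad B_r(b)=\tanh(\theta+bs_r).
\]
The expectations of traders 1, 2, 3 and 4 at their moves in round $r$ are $A_r$, $B_{r+1}$, $A_{r+1}$ and $B_{r+1}$.

Let $p_r$ be the probability that trader 2 pools in round $r$, given $a=1$. Let $\phi_r(b)=h_{r+1}P_{\theta,s_{r+1},t_{r+1}}(a=1\mid b)$, and
\[
R_r(b)=\beta^4\Big[\phi_r(b)\big(A_{r+1}(1)-b\big)^2+\big(1-\phi_r(b)\big)\big(A_{r+1}(-1)-B_{r+2}(b)\big)^2\Big].
\]
The pooling prices of the four traders in round $r$ are
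\begin{align*}
z^{(1)}_r&=A_r(-1), & z^{(2)}_r&=B_{r+1}(1)-\sqrt{R_r(1)},\\
z^{(3)}_r&=\lambda+Ls_r, & z^{(4)}_r&=A_{r+1}(1)+\frac{A_r(1)-A_r(-1)}{\beta^2\sqrt{p_r}}.
\end{align*}

\emph{Incentives.} By \eqref{eq:step}, it suffices to check that $C_r\leq\beta^4G_r$ for every trader and type, with equality for the two that randomize. Below, $o(1)$ denotes a quantity which tends to zero with $|\theta|+s$, uniformly in $r$ and $\varrho$. We have $s_{r+1}=(1+o(1))s_r$, and play stays quiet for one more round with probability $1-o(1)$.

For trader 1, pooling is free if $a=-1$. If $a=1$, equality holds by the choice of $z_r^{(4)}$.

For trader 2, $\beta^4G_r=R_r(b)$, so equality holds if $b=1$ by the choice of $z^{(2)}_r$. Also
\[
R_r(b)=\beta^4\big(K+(\varrho+b)^2+o(1)\big)s_r^2,
\]
so $\sqrt{R_r(1)}-\sqrt{R_r(-1)}\leq(1/5+o(1))s_r$. If $b=-1$, then
\[
\sqrt{C_r}=\sqrt{R_r(1)}-(2+o(1))s_r<\sqrt{R_r(-1)}.
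\]

For trader 3,
\[
\sqrt{C_r}\leq(7\beta^{-4}+o(1))s_r,\qquad
\beta^2\sqrt{G_r}\geq\beta^2(\beta^2\sqrt K-2-o(1))s_r\geq(8\beta^{-4}-o(1))s_r .
\]

For trader 4,
\[
\sqrt{C_r}\leq(4\beta^{-2}+o(1))s_r,\qquad
\beta^2\sqrt{G_r}\geq\beta^2(L-1-o(1))s_r\geq(5\beta^{-2}-o(1))s_r .
\]
So the strategies form an equilibrium when $\kappa$ is small. Since $s_r$ is of order $1/r$, the costs, gains and concession probabilities are summable. Play stays quiet forever with probability at least $e^{-2s-2t}$. On that event the belief converges to $P_{\theta,0,0}$ and the price to $\lambda$.

If $t>s$, exchange the two signals and let traders $2,3,4,1$ take the roles of traders $1,2,3,4$. Apply the construction with $\varrho=s/t$ and $s_1=t/(1-Kt)$, so that $s_2=t$, and start it from the fourth move of its first round. The public belief at that move is the given prior, and the standing price does not affect incentives.
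\end{proof}

\end{document}
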